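\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}

\title{The Erd\H{o}s distance problem over finite fields\\
without exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be odd and let $E \subset \F_q^d$, $d \ge 2$. Using Fourier analysis
and Weil's bound for Kloosterman sums, Iosevich and Rudnev showed that $E$
determines $\gtrsim \min\{q, \#E/q^{(d-1)/2}\}$ distances if
$\#E \ge Cq^{d/2}$. We prove this by a short count of isosceles triangles,
whose only tools are linear algebra and the Cauchy--Schwarz inequality. The
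proof also shows that the distances can be measured from a single point of
$E$, and it identifies the smaller sets for which the estimate fails.
\end{abstract}

\tableofcontents

\section{Introduction}

Erd\H{o}s (\cite{E46}) asked how few distinct distances a finite subset of
$\mathbb R^d$ of given cardinality can determine. In the continuous version of
the question, Falconer (\cite{Fal85}) used the Fourier transform to show that
a compact set of Hausdorff dimension greater than $\frac{d+1}{2}$ has a
distance set of positive measure.

The question makes sense over the field $\F_q$ with $q$ elements, a setting
first considered by Bourgain, Katz and Tao (\cite{BKT04}). For
$x \in \F_q^d$, $d \ge 2$, write $|x|^2=x \cdot x=x_1^2+\dots+x_d^2$. For
$E \subset \F_q^d$ put
$$ \Delta_x(E)=\{|x-y|^2: y \in E\}, \qquad
   \Delta(E)=\bigcup_{x \in E} \Delta_x(E). $$
We write $X \gtrsim Y$ if $X \ge cY$ for some $c>0$ independent of $q$ and
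$E$.

The main distance estimate of Iosevich and Rudnev (\cite{IR07}, Theorem 1.7 of
the preprint) is the following analog of Falconer's theorem:
\begin{equation} \label{IR}
\#\Delta(E) \gtrsim \min\left\{q, \frac{\#E}{q^{\frac{d-1}{2}}}\right\}.
\end{equation}
Their proof bounds a discrete Mattila integral by means of the Fourier decay
of spheres, which in turn comes from Weil's estimate for Kloosterman sums
(\cite{We48}). The purpose of this paper is to obtain (\ref{IR}) by direct
counting.

The preprint states (\ref{IR}) for all $E$, but two restrictions are needed.
First, $q$ must be odd, as we assume from now on: in characteristic two, all
distances in the hyperplane $x_1+\dots+x_d=0$ vanish. Second, if $d$ is even
and $i^2=-1$ for some $i \in \F_q$, then the subspace
\begin{equation} \label{example}
\{(t_1,it_1,\dots,t_{d/2},it_{d/2}): t_1,\dots,t_{d/2} \in \F_q\}
\end{equation}
has $q^{d/2}$ points and determines only the distance $0$, whereas the right
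side of (\ref{IR}) is $\sqrt q$. For this reason the theorem is normally
quoted under the hypothesis $\#E \ge Cq^{d/2}$, with $C$ a large constant. See,
for example, \cite{KS15}.

\subsection{Statement of results}

Our first result gives (\ref{IR}) under that hypothesis, since
$\Delta_x(E) \subset \Delta(E)$ for $x \in E$.

\begin{theorem} \label{main}
Let $E \subset \F_q^d$, $d \ge 2$, with $\#E \ge 2q^{\frac d2}$. Then
$$ \frac{1}{\#E}\sum_{x \in E} \#\Delta_x(E) \ge
\frac{1}{162}\min\left\{q, \frac{\#E}{q^{\frac{d-1}{2}}}\right\}. $$
\end{theorem}

If the constant is allowed to depend on $d$, then no hypothesis on the size of
$E$ is needed, and sets like (\ref{example}) are the only obstruction.

\begin{definition}
A subspace $W \subset \F_q^d$ is \emph{null} if $v \cdot v'=0$ for all
$v,v' \in W$. A \emph{null flat} is a translate of a null subspace.
\end{definition}

\begin{theorem} \label{all}
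Let $E \subset \F_q^d$, $d \ge 2$, be non-empty and not contained in a null
flat of dimension $\frac d2$. Then some $x \in E$ satisfies
$$ \#\Delta_x(E) \ge
\frac{1}{288d^2}\min\left\{q, \frac{\#E}{q^{\frac{d-1}{2}}}\right\}. $$
\end{theorem}

Nothing is excluded when $d$ is odd, and every excluded set has
$\Delta(E)=\{0\}$. Thus (\ref{IR}) is proved in every case where it is true.
The consequences drawn from it in \cite{IR07} follow at once.

\begin{corollary} \label{cor}
If $\#E>q^{\frac d2}$, then $\#\Delta(E) \gtrsim (\#E)^{\frac1d}$. If also
$\#E \gtrsim q^{\frac{d+1}{2}}$, then $\#\Delta(E) \gtrsim q$.
\end{corollary}

Indeed, Theorem \ref{all} applies, and both terms of the minimum are at least
$(\#E)^{1/d}$ when $q^{d/2}<\#E \le q^d$.

\begin{remark}
Our argument gives no information about an individual non-zero distance. It
therefore does not recover the further result of Iosevich and Rudnev, absent
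from the preprint, that $\Delta(E)$ is all of $\F_q$ when
$\#E \ge Cq^{(d+1)/2}$.
\end{remark}

\subsection{Related work}

Koh and Sun (\cite{KS15}) proved (\ref{IR}) with explicit constants, and with
no size hypothesis for odd $d$, using Kloosterman and Sali\'e sums. The weaker
estimate $\#\Delta(E) \gtrsim \min\{q,(\#E)^2/q^d\}$ is known to be easier. See
Shparlinski (\cite{Sh06}) and, for pinned distances, Chapman, Erdo\u{g}an,
Hart, Iosevich and Koh (\cite{CEHIK12}). The simplest proof of it that we know
is the point--sphere incidence count of Cilleruelo, Iosevich, Lund,
Roche-Newton and Rudnev (\cite{CILRR17}). That estimate reaches the exponent
$\frac{d+1}{2}$ in Corollary \ref{cor}, but for $\#E=Cq^{d/2}$ it gives a
bounded number of distances, where (\ref{IR}) gives about $\sqrt q$. In even
dimensions, longer arguments now improve on the exponent $\frac{d+1}{2}$. See
Zhang (\cite{Z26}), the reduction to the plane by Pham, Shen and Xue
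(\cite{PSX26}), and, for prime fields, Pham, Shen, Tran and Xue
(\cite{PSTX26}).

The ingredients of our proof are known. Counting isosceles triangles through
perpendicular bisectors is an idea of Szemer\'edi (see \cite{E75}). It was used
in $\F_q^2$ by Hanson, Lund and Roche-Newton (\cite{HLR16}), whose argument is
the closest to ours, and in three dimensions by Rudnev (see \cite{R18}).
Lemma \ref{incidence} is the incidence bound of Haemmers (\cite{H79}) and Vinh
(\cite{V11}), with a second moment proof as in Murphy and Petridis
(\cite{MP16}). The device in Lemma \ref{three}(ii) appears in Koh and Pham
(\cite{KP20}), and Lemma \ref{three}(iii) is a special case of the bound in
\cite{CILRR17}. The last step of Section \ref{small} has planar counterparts in
\cite{LP18} and \cite{PSTX26}.

What we add is the observation that these elementary pieces yield exactly
(\ref{IR}) in every dimension. No estimate for the bisector energy, the main
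work in \cite{HLR16}, is required. It is enough to fix one end of the base of
the triangle, after which the bisectors are distinct. We have not seen this
derivation elsewhere. Everything we use is proved below.

\section{Incidences with hyperplanes and applications to distances}

An incidence is a pair consisting of a point and an affine hyperplane that
contains it.

\begin{lemma} \label{incidence}
The number of incidences between a set of at most $m$ points and a set of at
most $m$ hyperplanes in $\F_q^k$, $k \ge 2$, is at most
$\frac{m^2}{q}+q^{\frac{k-1}{2}}m$.
\end{lemma}

To prove this, let $P$ be the set of points, let $h$ be the number of
hyperplanes, and let $r(x)$ of them pass through $x \in \F_q^k$. A hyperplane
has $q^{k-1}$ points, and two distinct hyperplanes share at most $q^{k-2}$.
Hence
$$ \sum_{x \in \F_q^k} r(x)=hq^{k-1}, \qquad
   \sum_{x \in \F_q^k} r(x)^2 \le hq^{k-1}+h^2q^{k-2}, $$
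so that $\sum_{x \in \F_q^k}(r(x)-h/q)^2 \le hq^{k-1}$. By Cauchy--Schwarz,
$$ \sum_{x \in P} r(x) \le \frac{\#P \cdot h}{q}+\sqrt{\#P \cdot hq^{k-1}}, $$
and the lemma follows.

\medskip

We apply it to three families of hyperplanes. From now on,
$$ \lambda=q^{\frac{d-1}{2}}, \qquad
   Z(A)=\#\{(y,z) \in A \times A: |y-z|^2=0\}. $$

\begin{lemma} \label{three}
Let $A \subset \F_q^d$ have $m$ elements.
\begin{enumerate}
\item[(i)] For each $y \in \F_q^d$, there are at most $\frac{m^2}{q}+\lambda m$
pairs $(x,z) \in A \times A$ with $|x-y|^2=|x-z|^2$ and $|y-z|^2 \ne 0$.
\item[(ii)] If $A$ lies on a sphere $\{y: |x-y|^2=t\}$ with $t \ne 0$, then
$Z(A) \le \frac{m^2}{q}+\lambda m$.
\item[(iii)] In any case, $Z(A) \le \frac{m^2}{q}+q^{\frac d2}m$.
\end{enumerate}
\end{lemma}

Note first that distinct non-zero vectors $v$ define distinct hyperplanes
$H_v=\{u \in \F_q^d: u \cdot v=1\}$.

For (i), translate so that $y=0$. When $|z|^2 \ne 0$, the equation
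$|x|^2=|x-z|^2$ says that $x \in H_{z^*}$, where $z^*=2z/|z|^2$. The map
$z \mapsto z^*$ is injective, because $(z^*)^*=z$. So we are counting
incidences between $A$ and at most $m$ distinct hyperplanes, and Lemma
\ref{incidence} applies with $k=d$.

For (ii), translate so that $x=0$. For $y,z \in A$ we have
$|y-z|^2=2t-2y \cdot z$, which vanishes exactly when $y \in H_{z/t}$. These
hyperplanes are distinct, and Lemma \ref{incidence} applies with $k=d$.

For (iii), observe that $|y-z|^2=0$ exactly when the point $(y,|y|^2)$ lies on
the hyperplane $\{(u,s) \in \F_q^d \times \F_q: s=2u \cdot z-|z|^2\}$. These
hyperplanes are again distinct, and Lemma \ref{incidence} applies with $k=d+1$.

\section{Estimation of the number of isosceles triangles and proof of
Theorem \ref{main}}

Let $E \subset \F_q^d$ be any non-empty set. Put $n=\#E$,
$M=\min\{q,n/\lambda\}$ and $E_{x,t}=\{y \in E: |x-y|^2=t\}$, and define
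$$ N=\sum_{x \in E}\sum_{t \ne 0}\#E_{x,t}=n^2-Z(E), \qquad
   T=\sum_{x \in E}\sum_{t \ne 0}(\#E_{x,t})^2. $$
Thus $T$ counts the triples $(x,y,z) \in E^3$ with $|x-y|^2=|x-z|^2 \ne 0$.

By Lemma \ref{three}(i), summed over $y \in E$, at most $n^3/q+\lambda n^2$ of
these triples have $|y-z|^2 \ne 0$. By Lemma \ref{three}(ii), the number of the
remaining ones is
$$ \sum_{x \in E}\sum_{t \ne 0} Z(E_{x,t}) \le \frac Tq+\lambda N
   \le \frac Tq+\lambda n^2. $$
Adding the two bounds and using $q \ge 3$, we get
\begin{equation} \label{triangles}
\frac23\,T \le \left(1-\frac1q\right)T \le \frac{n^3}{q}+2\lambda n^2
\le \frac{3n^3}{M}.
\end{equation}

The sum defining $N$ has at most $\sum_{x \in E}\#\Delta_x(E)$ non-zero terms,
so Cauchy--Schwarz gives $N^2 \le T\sum_{x \in E}\#\Delta_x(E)$. Together with
(\ref{triangles}), this yields
\begin{equation} \label{key}
\frac1n\sum_{x \in E}\#\Delta_x(E) \ge \frac29\left(\frac{N}{n^2}\right)^2M.
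\end{equation}

Finally, if $n \ge 2q^{d/2}$, then Lemma \ref{three}(iii) gives
$$ \frac{N}{n^2} \ge 1-\frac1q-\frac{q^{d/2}}{n} \ge \frac16. $$
Substituting this in (\ref{key}) proves Theorem \ref{main}.

\section{Null flats, small sets and proof of Theorem \ref{all}} \label{small}

We keep the notation of the previous section. Since (\ref{key}) holds for sets
of every size, we only have to deal with sets in which most distances vanish.

Let $E'$ consist of those $x \in E$ that are at non-zero distance from at most
$\frac{n}{4d}$ points of $E$. If $\#E' \le \frac n2$, then
$N \ge \frac{n^2}{8d}$, and the theorem follows from (\ref{key}).

Suppose that $\#E'>\frac n2$. Choose a maximal list $x_0,\dots,x_k$ of affinely
independent points of $E'$ whose mutual distances are all zero. The vectors
$v_j=x_j-x_0$ satisfy
$$ 2v_j \cdot v_l=|v_j|^2+|v_l|^2-|v_j-v_l|^2=0, $$
so they span a null subspace $W$ of dimension $k$. As $W \subset W^\perp$ and
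$\dim W^\perp=d-k$, we have $k \le \frac d2$, and in particular $k+1 \le d$.
Let $F=x_0+W$. By maximality, each point of $E' \setminus F$ is at non-zero
distance from some $x_j$. There are at most $(k+1)\frac{n}{4d} \le \frac n4$
such points, and therefore
\begin{equation} \label{flat}
\#(E \cap F)>\frac n4.
\end{equation}

If $k<\frac d2$, then (\ref{flat}) gives $n<4q^k \le 4\lambda$. Every $x \in E$
then has $\#\Delta_x(E) \ge 1>\frac M4$.

If $k=\frac d2$, then $W=W^\perp$, and by hypothesis there is a point
$x \in E \setminus F$. Since $x-x_0 \notin W^\perp$, the function
$$ v \mapsto |x-(x_0+v)|^2=|x-x_0|^2-2(x-x_0) \cdot v $$
is affine and non-constant on $W$, so it takes each value $q^{k-1}$ times. By
(\ref{flat}),
$$ \#\Delta_x(E)>\frac{n}{4q^{k-1}} \ge \frac{n}{4\lambda} \ge \frac M4. $$
This proves Theorem \ref{all}.

\medskip

The familiar subfield example shows that little is lost at the critical size.
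If $q=p^2$ and $E=\F_p^d$, then $n=q^{d/2}$ and $\#\Delta(E)=p=M$. So for this
set Theorem \ref{all} is sharp up to the constant.

\end{document}
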